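\documentclass{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ext}{\widehat{g\mathrm{d}\sigma}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\diam}{diam}

\title[Uniform weighted extension inequalities]{Uniform weighted Fourier extension inequalities for convex hypersurfaces}
\author{Claude}
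\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Sobolev--Mizohata--Takeuchi inequality of Bennett, Guti\'errez, Nakamura and Oliveira holds on arbitrary convex hypersurfaces, with a constant that is independent of their curvature. No smoothness or strict convexity is required. This follows from a dilation-invariant inequality of Stein type at the critical regularity. The X-ray transform of the weight is taken in directions from an arbitrarily small neighbourhood of the convex hull of the normals. In the plane the neighbourhood is unnecessary. In higher dimensions we show that a uniform bound for signed weights is false without it, although the known polynomial dependence on the curvature quotient may then be replaced by a logarithmic one. The proofs rest on the geometry of the sections of a convex function.
\end{abstract}

\maketitle
\tableofcontents

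\section{Introduction}

\subsection{Background: Sobolev forms of the Stein and Mizohata--Takeuchi problems}
Let $S$ be a hypersurface in $\R^n$ with surface measure $\sigma$ and Gauss map $N$. Its extension operator and the X-ray transform are
\[
\ext(x)=\int_S g(u)e^{-2\pi ix\cdot u}\dd\sigma(u),\qquad Xw(\omega,z)=\int_\R w(z+t\omega)\dd t,
\]
where $\omega\in\Sph^{n-1}$ and $z\in\omega^\perp$. The problems of Stein and of Mizohata and Takeuchi ask whether $\int|\ext|^2w$ is controlled by $\|Xw(N(u),\cdot)\|_\infty$, either integrated against $|g(u)|^2$ or maximised over $u$. Cairo \cite{Cairo} showed that both answers are negative. Their local forms can fail by a power of the radius \cite{CZ,CFKOZZ}; see \cite{CIW} for upper bounds.

Global inequalities survive if the $L^\infty$ norm is replaced by a Sobolev norm. Building on work of Dendrinos, Mustata and Vitturi \cite{DMV} for quadratic surfaces, Bennett, Guti\'errez, Nakamura and Oliveira \cite[Theorem 1.8]{BGNO} proved that for $s<\frac{n-1}2$,
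\begin{equation}\label{old}
\int_{\R^n}|\ext|^2w\le c\,Q(S)^{\frac{9n-12}{4}}\|g\|_{L^2(S)}^2\sup_{u\in S}\|Xw(N(u),\cdot)\|_{\dot H^s}.
\end{equation}
Here $c$ depends on $n$, $s$ and $\diam S$, and $w$ may change sign. The \emph{curvature quotient} $Q(S)$ is the ratio of the largest principal curvature on $S$ to the smallest. The hypersurface is assumed to satisfy
\begin{equation}\label{cone}
N(u)\cdot N(u')\ge\tfrac12\quad\text{for all }u,u'\in S,
\end{equation}
and to be compact, smooth and convex, with positive principal curvatures and with $N$ a diffeomorphism onto a geodesically convex set. We call such an $S$ \emph{regular}. (A further differentiability assumption in \cite{BGNO} plays no role here.) Tierney \cite{T} has obtained analogues of \eqref{old} for curves in $\R^n$, and in the plane her constant is controlled by the same curvature quotient. Her paper also discusses $L^1$ Sobolev variants due to Ferrante.

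The inequality \eqref{old} says nothing about a polytope, a cone, a cylinder, or any surface with a point of zero curvature. Yet it is elementary for a piece of a hyperplane, and curvature is not expected to matter in these problems \cite[Remark 1.3]{BGNO}. It is therefore natural to ask whether $Q(S)$ can be removed.

\subsection{Uniform formulations}
By a \emph{convex hypersurface} we mean a Borel subset $S$ of the boundary of a convex body in $\R^n$. After discarding a null set, the outward normal $N(u)$ is unique at each $u\in S$. Suppose that \eqref{cone} holds. For $U\subseteq S$ let $\Gamma_0(U)$ be the closed geodesic convex hull of $N(U)$, and let
\[
\Gamma_\varepsilon(U)=\{\omega\in\Sph^{n-1}:\operatorname{dist}(\omega,\Gamma_0(U))\le\varepsilon\diam\Gamma_0(U)\},
\]
with distances measured on the sphere. If $S$ is regular then $\Gamma_0(S)=N(S)$.

Fix a smooth $\chi\ge0$, supported in $[\frac12,2]$, with $\sum_{\lambda\in2^{\mathbb Z}}\chi(r/\lambda)=1$ for $r>0$. Let $P_\lambda$ be the Fourier multiplier operator on $\omega^\perp$ with symbol $\chi(|\xi|/\lambda)$. Our controlling maximal function is
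\[
\mathcal M_\varepsilon w(u)=\sum_{\substack{\lambda\in2^{\mathbb Z}\\ \lambda\le2\diam S}}\lambda^{\frac{n-1}2}\sup_{\omega\in\Gamma_\varepsilon(S\cap B(u,10\lambda))}\|P_\lambda Xw(\omega,\cdot)\|_{L^2(\omega^\perp)}.
\]
In what follows $g\in L^2(S)$, and $w\in L^1(\R^n)$ is real-valued but need not be nonnegative.

\begin{theorem}[Besov--Stein inequality]\label{stein}
Let $S$ be a convex hypersurface satisfying \eqref{cone}. There is a constant $c$, depending only on $n$, such that
\[
\Big|\int_{\R^n}|\ext|^2w\Big|\le cA\int_S|g(u)|^2\mathcal M_\varepsilon w(u)\dd\sigma(u)
\]
in each of the following cases:
\begin{enumerate}[\rm(i)]
\item $0<\varepsilon\le1$ and $A=\log^{3/2}(2/\varepsilon)$;
\item $n=2$, $\varepsilon=0$ and $A=1$;
\item $S$ is regular, $\varepsilon=0$ and $A=\log^{3/2}(2Q(S))$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Uniform Sobolev--Mizohata--Takeuchi inequality]\label{mt}
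Let $S$ be a convex hypersurface satisfying \eqref{cone}, and let $s<\frac{n-1}2$. There is a constant $c$, depending only on $n$ and $s$, such that
\[
\Big|\int_{\R^n}|\ext|^2w\Big|\le cA(\diam S)^{\frac{n-1}2-s}\|g\|_{L^2(S)}^2\sup_{\omega\in\Gamma_\varepsilon(S)}\|Xw(\omega,\cdot)\|_{\dot H^s}
\]
in each of the cases {\rm(i)--(iii)} above, and also when
\begin{enumerate}[\rm(i)]
\item[\rm(iv)] $w\ge0$, $s\le0$, $\varepsilon=0$ and $A=1$.
\end{enumerate}
\end{theorem}

Any convex hypersurface splits into $O_n(1)$ pieces satisfying \eqref{cone}. Case (i) with $\varepsilon=1$ therefore gives the following, in which no geometric hypothesis remains except convexity.

\begin{corollary}\label{closed}
Let $S$ be the boundary of any convex body in $\R^n$, and let $s<\frac{n-1}2$. For all $w\ge0$,
\[
\int_{\R^n}|\ext|^2w\le c_{n,s}(\diam S)^{\frac{n-1}2-s}\|g\|_{L^2(S)}^2\sup_{\omega\in\Sph^{n-1}}\|Xw(\omega,\cdot)\|_{\dot H^s}.
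\]
\end{corollary}

One might hope to take $\varepsilon=0$ and $A=1$ in every dimension, that is, simply to delete $Q(S)$ from \eqref{old}. This is impossible.

\begin{theorem}[Necessity of the neighbourhood]\label{counter}
Let $n\ge3$ and $s\in\R$. For all sufficiently large $Q$ there are a regular $S$ with $Q(S)\le Q$ and $\diam S\sim1$, a function $g$, and a real Schwartz function $w$, such that
\[
\int_{\R^n}|\ext|^2w> c_{n,s}(\log\log Q)^{1/2}\|g\|_{L^2(S)}^2\sup_{u\in S}\|Xw(N(u),\cdot)\|_{\dot H^s}.
\]
\end{theorem}

\begin{remark}[Comparison with \cite{BGNO}]
Theorem \ref{mt}(ii) and (iii) strengthen \eqref{old} as it stands. The power of $Q(S)$ disappears when $n=2$, and becomes a power of its logarithm when $n\ge3$. By Theorem \ref{counter}, the exact inequality \eqref{old} holds for signed weights with a constant independent of $Q(S)$ if and only if $n=2$.

Theorem \ref{stein} has the regularity $\frac{n-1}2$ that is excluded in \cite{BGNO}, and it is invariant under dyadic dilations; compare \cite[Remark 1.14]{BGNO}. It is not a formal strengthening of the Sobolev--Stein inequality \cite[Theorem 1.7]{BGNO}, which has a bilinear fractional integral of $|g|^2$ on the right and no maximal function. We also do not recover the restriction of the supremum to the ``midpoint set'' of the support of $g$ that is obtained there.
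\end{remark}

\begin{remark}[The role of convexity]
For signed weights neither convexity nor \eqref{cone} can simply be dropped. Suppose that $S$ contains discs $U$ and $U+\xi_0$ in distinct parallel hyperplanes, and let $g$ be the indicator function of their union. Take $\widehat w$ smooth and even, with $0\le\widehat w\le1$, equal to $1$ on $\pm(\xi_0+U-U)$ and supported within distance $\eta$ of this set. Then $\int|\ext|^2w\ge2\sigma(U)^2$. However, the support of $\widehat w$ meets each hyperplane through the origin in a set of measure $O(\eta)$, so that $\|Xw(\omega,\cdot)\|_{\dot H^s}=O(\eta^{1/2})$ for every $\omega$.
\end{remark}

\begin{remark}[Methods and antecedents]
The argument of \cite{BGNO} assigns one normal to each chord of $S$, and $Q(S)$ enters through the Jacobians and distances associated with this assignment. We instead compare each chord with a whole family of tangent planes, selected using the sections of a convex function. Sections and their engulfing properties are familiar from the Monge--Amp\`ere equation \cite{CG}, and closely related arguments appear in the theory of cap coverings \cite{BL}. We have no doubling hypothesis on the Monge--Amp\`ere measure, and our substitute for engulfing (Lemma \ref{envelope}) holds outside a small set of directions.

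The localisation in Section \ref{sec:plane} goes back to Kenig and Stein \cite{KS} and is used in \cite{BGNO}. The positivity of $w*\widetilde w$, which we need in case (iv), is exploited in a related setting in \cite{BBGNO}. For another instance of an $L^2$ Fourier estimate that holds on all convex bodies, see the average decay theorem in \cite{BHI}.
\end{remark}

\noindent\textbf{Structure of the paper.} In Section \ref{sec:plane} we reduce to a single scale and treat plane curves. In Section \ref{sec:general} we deduce Theorems \ref{stein} and \ref{mt} from two propositions, on flat and on curved chords. These are proved in Sections \ref{sec:flat} and \ref{sec:curved}, using the geometry developed in Section \ref{sec:sections}. Theorem \ref{counter} is proved in Section \ref{sec:counter}, and Section \ref{sec:questions} records what remains open.

\medskip
\noindent\textbf{Notation.} We set $d=n-1$. The constants $c$ and $C$, and those implicit in $\lesssim$, $\sim$ and $O(\cdot)$, depend only on $n$ unless we indicate otherwise. Lebesgue measure and surface measure on $\Sph^{d-1}$ are both denoted by $|\cdot|$. We normalise $\|f\|_{\dot H^s}=\||\xi|^s\widehat f\|_2$, and we use throughout that the Fourier transform of $Xw(\omega,\cdot)$ is the restriction of $\widehat w$ to $\omega^\perp$.

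\section{Plane curves: a viewpoint from chords}\label{sec:plane}

\subsection{Reduction to a single scale}
This reduction applies in all dimensions. Rotate so that $-e_n$ is a normal of $S$. By \eqref{cone} every normal has the form
\[
\omega(v)=\frac{(v,-1)}{(1+|v|^2)^{1/2}},\qquad v\in\R^d,\ |v|\le\sqrt3,
\]
and we call $v$ its \emph{slope}. Note that $\omega(v)^\perp=\{(h,v\cdot h):h\in\R^d\}$. The map $v\mapsto\omega(v)$ is $1$-Lipschitz and takes segments to geodesic arcs. On the ball $|v|\le\sqrt3$ it shrinks distances by a factor of at most $4$.

Given a nonempty $U\subseteq S$, let $\cV$ be the closed convex hull of its slopes, so that $\omega(\cV)=\Gamma_0(U)$. Let $\phi$ be the supremum of the affine functions whose graphs are the tangent planes at points of $U$. Then $\phi$ is convex on $\R^d$, its subgradients lie in $\cV$, and its graph contains $U$. In particular $S$ lies on a $\sqrt3$-Lipschitz graph, and $\mathrm d\sigma$ is comparable to Lebesgue measure $\mathrm dx$ on its projection.

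By Fubini's theorem,
\begin{equation}\label{form}
\int_{\R^n}|\ext|^2w=\int_S\int_S g(u)\overline{g(u')}\,\widehat w(u-u')\dd\sigma(u)\dd\sigma(u').
\end{equation}
We insert the partition of unity $\chi(|u-u'|/\lambda)$ and take absolute values. Only $\lambda\le2\diam S$ contribute, and we bound each term by the corresponding term of $\mathcal M_\varepsilon w$. By a dilation we may suppose that $\lambda=4$. Put
\[
a(\xi)=|\widehat w(\xi)|\chi(|\xi|/4),\qquad\cA=\{h\in\R^d:1\le|h|\le8\},\qquad m(v)^2=\int_\cA a(h,v\cdot h)^2\dd h.
\]
The function $a$ is continuous and even, $m$ is continuous, and
\[
m(v)\le\|P_4Xw(\omega(v),\cdot)\|_2.
\]
If $u,u'\in S$ and $a(u-u')\ne0$, then the projection of $u-u'$ to $\R^d$ lies in $\cA$.

Cover $\R^d$ by the closed balls of radius $9$ centred at the points of a maximal $1$-separated set. These have bounded overlap, and any two points at distance at most $8$ lie in one of them. Let $\Omega$ be such a ball, which we translate to the origin. Let $U$ be the part of $S$ above $\Omega$, with $\phi$ and $\cV$ as before. Then $U\subseteq B(u,10\lambda)$ for each $u\in U$.

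By a \emph{chord} we mean an ordered pair $(x,y)\in\Omega\times\Omega$ with $y-x\in\cA$. We always write
\[
h=y-x,\qquad e=h/|h|,\qquad\tau=\phi(y)-\phi(x).
\]
For a set $\cE$ of chords and a nonnegative $g\in L^2(\Omega)$, extended by zero, let
\[
\cB_\cE(g)=\iint_\cE g(x)g(y)a(h,\tau)\dd x\dd y.
\]
We omit the subscript when $\cE$ consists of all chords. Since $\Gamma_\varepsilon(U)$ increases with $U$, Theorem \ref{stein} follows by summing over the balls $\Omega$, once we show that
\begin{equation}\label{goal}
\cB(g)\lesssim A\|g\|_2^2\sup\{m(v):\omega(v)\in\Gamma_\varepsilon(U)\}
\end{equation}
for $g$ supported on the projection of $U$.

Finally, let $\phi_k$ be the sum of $|x|^2/k$ and a mollification of $\phi$ at scale $1/k$. Then $\phi_k$ is smooth and strictly convex, $\phi_k\to\phi$ uniformly on $\Omega$, and $\nabla\phi_k\to\nabla\phi$ almost everywhere. Moreover
\[
\nabla\phi_k(\Omega)\subseteq\cV_k:=\cV+\overline B(0,18/k).
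\]
We shall prove estimates for $\phi_k$, and pass to the limit using Fatou's lemma and the continuity of $a$ and $m$.

\subsection{Proof of Theorem \ref{stein}(ii)}
Let $d=1$, and let $\phi$ have positive second derivative. For $1\le h\le8$, the slope $v=\tau/h$ of the chord $(x,x+h)$ increases with $x$ at the rate $(\phi'(x+h)-\phi'(x))/h$. By convexity, $[x,x+h]$ contains the unique interval $[x_v,x_v+1]$ over which $\phi$ has average slope $v$. Hence
\[
\frac{\partial x}{\partial v}=\frac h{\phi'(x+h)-\phi'(x)}\le\frac8{\phi'(x_v+1)-\phi'(x_v)}=8\frac{\mathrm dx_v}{\mathrm dv}.
\]
The right-hand side does not depend on $h$, and $x_v\in\Omega$. The integral of $a(h,\tau)^2$ over all chords is therefore at most
\[
16\int m(v)^2\,\frac{\mathrm dx_v}{\mathrm dv}\dd v\lesssim\sup_{\phi'(\Omega)}m^2.
\]
By the Cauchy--Schwarz inequality, $\cB(g)\lesssim\|g\|_2^2\sup_{\phi'(\Omega)}m$. Applying this to $\phi_k$ and letting $k\to\infty$ gives \eqref{goal} with $\varepsilon=0$ and $A=1$. \qed

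\section{General convex hypersurfaces: flat and curved chords}\label{sec:general}

\subsection{Two single-scale estimates}
In this subsection and in Sections \ref{sec:sections}--\ref{sec:curved}, $\phi$ is a smooth strictly convex function on $\R^d$. We write
\[
\psi_q(y)=\phi(y)-\phi(q)-\nabla\phi(q)\cdot(y-q)\ge0
\]
for its height above the tangent plane at $q$. The bending of the graph along a chord is measured by
\[
\Delta=\Delta(x,y)=(\nabla\phi(y)-\nabla\phi(x))\cdot h=\psi_x(y)+\psi_y(x)>0.
\]
For $0<\delta_*\le\infty$, define an average of $a^2$ over slabs around the tangent planes by
\[
\fm(\delta_*)^2=\sup_{q\in\Omega}\ \sup_{0<\delta\le4n\delta_*}\frac1\delta\int_\cA\int_{-\delta}^\delta a(h,\nabla\phi(q)\cdot h+\zeta)^2\dd\zeta\dd h.
\]
If $v$ is uniformly distributed in $B(0,2\delta)$ and $h\in\cA$, then $v\cdot h$ has density $\gtrsim1/\delta$ on $[-\delta,\delta]$. Consequently
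\begin{equation}\label{slab}
\fm(\delta_*)\lesssim\sup\{m(v):v\in\nabla\phi(\Omega)+B(0,8n\delta_*)\}.
\end{equation}

\begin{proposition}[Flat chords]\label{flat}
Let $\cE$ be the set of chords with $\Delta\le\delta_*$. Then $\cB_\cE(g)\lesssim\fm(\delta_*)\|g\|_2^2$.
\end{proposition}

This is the main step. With $\delta_*=\infty$ it already gives Corollary \ref{closed}. The second estimate serves to keep the directions close to the normals of $S$.

\begin{proposition}[Curved chords]\label{curved}
Let $\cW\supseteq\nabla\phi(\Omega)$ be a convex body of diameter at most $D$, and let $0<\gamma\le\frac12$. Let $\cE$ be the set of chords for which
\begin{equation}\label{margin}
\Delta\ge\gamma D\qquad\text{and}\qquad[\tau-\gamma D,\tau+\gamma D]\subseteq\{v\cdot h:v\in\cW\}.
\end{equation}
Then $\cB_\cE(g)\lesssim\log^{3/2}(1/\gamma)\|g\|_2^2\sup_\cW m$.
\end{proposition}

\subsection{Proof of the Besov--Stein inequality (Theorem \ref{stein})}
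It remains to prove \eqref{goal} in cases (i) and (iii).

\subsubsection*{Case (i)}
Let $D_0=\diam\cV$. If $D_0=0$ then $\phi$ is affine, and \eqref{goal} follows from Young's inequality and the Cauchy--Schwarz inequality. Otherwise put
\[
\cW=\cV+\overline B(0,\varepsilon D_0/4),\qquad D=2D_0,\qquad\gamma=\varepsilon/(128n).
\]
Since $D_0\le4\diam\Gamma_0(U)$, we have $\omega(\cW)\subseteq\Gamma_\varepsilon(U)$. For large $k$,
\begin{equation}\label{room}
\nabla\phi_k(\Omega)+\overline B(0,8n\gamma D)\subseteq\cW.
\end{equation}
For the function $\phi_k$, the chords with $\Delta\le\gamma D$ are controlled by Proposition \ref{flat} and \eqref{slab}. For any other chord, $\tau=\nabla\phi_k(z)\cdot h$ for some $z\in[x,y]$. Thus \eqref{room} gives \eqref{margin}, and Proposition \ref{curved} applies. Letting $k\to\infty$ proves \eqref{goal}.

\subsubsection*{Case (iii)}
Let $\Lambda$ be the largest principal curvature on $S$, and let $Q=Q(S)$. The slopes of $S$ fill a convex set, on which the horizontal position $x$ is a smooth function of the slope $v$. Its derivative $H(v)$ is the inverse of the Hessian of the graph. It is therefore symmetric, with eigenvalues between $c/\Lambda$ and $CQ/\Lambda$.

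Take points of $U$ above $x$ and $y$ with slopes $v$ and $v'$, and put $v_\theta=v+\theta(v'-v)$. Integrating along this segment gives $|v'-v|\lesssim\Lambda|h|\lesssim Q|v'-v|$, and
\[
\tau-v\cdot h=\int_0^1\theta\,(v'-v)\cdot H(v_\theta)(v'-v)\dd\theta\gtrsim\frac{|v'-v|^2}{\Lambda}\gtrsim\frac{\Lambda|h|^2}{Q^2}.
\]
By symmetry, $v'\cdot h-\tau$ has the same lower bound. Also $\diam\cV\lesssim\Lambda$. So we may choose $D=C\Lambda$ and $\gamma=cQ^{-2}$ with the following property: almost every chord with both ends in the projection of $U$ satisfies \eqref{margin}, for $\phi_k$ and $\cW=\cV_k$, once $k$ is large. Proposition \ref{curved} and Fatou's lemma give \eqref{goal}. \qed

\subsection{Proof of the Sobolev--Mizohata--Takeuchi inequality (Theorem \ref{mt})}
Cases (i)--(iii) follow from Theorem \ref{stein}, since $\|P_\lambda f\|_2\le2^{|s|}\lambda^{-s}\|f\|_{\dot H^s}$ and
\begin{equation}\label{geom}
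\sum_{\lambda\le2\diam S}\lambda^{\frac d2-s}\lesssim_s(\diam S)^{\frac d2-s}.
\end{equation}
In case (iv) the function $W=w*\widetilde w$, where $\widetilde w(z)=w(-z)$, is nonnegative and has Fourier transform $|\widehat w|^2$. Hence for all $v\in\R^d$ and $\delta>0$,
\begin{align*}
\frac1\delta\iint|\widehat w(h,v\cdot h+\zeta)|^2e^{-\pi|h|^2-\pi\zeta^2/\delta^2}\dd\zeta\dd h
&=\iint W(z,r)e^{-\pi|z+rv|^2-\pi\delta^2r^2}\dd z\dd r\\
&\le\iint W(z,r)e^{-\pi|z+rv|^2}\dd z\dd r\\
&=\int|\widehat w(h,v\cdot h)|^2e^{-\pi|h|^2}\dd h.
\end{align*}
The last integral is continuous in $v$. For $v\in\cV$ and $s\le0$ it is $\lesssim_s\|Xw(\omega(v),\cdot)\|_{\dot H^s}^2$. Proposition \ref{flat}, with $\delta_*=\infty$ and $k\to\infty$, now gives
\[
\cB(g)\lesssim_s\|g\|_2^2\sup_{\omega\in\Gamma_0(S)}\|Xw(\omega,\cdot)\|_{\dot H^s}.
\]
Undoing the dilation produces a factor comparable to $\lambda^{d/2-s}$, and we conclude by \eqref{geom}. \qed

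\section{Sections of a convex function}\label{sec:sections}

For a convex body $K\subset\R^d$ with centroid $b$, and for $0<\eta<1$, let $K^\eta=b+(1-\eta)(K-b)$. We use three classical facts, for which see \cite{Sch}:
\begin{itemize}
\item $b-\frac1d(K-b)\subseteq K$;
\item some affine image of $K$ lies between $\overline B(0,1)$ and $\overline B(0,d)$ (John's theorem);
\item for $d\ge2$, the $(d-1)$th root of the volume of the parallel hyperplane sections of $K$ is concave on its support (Brunn's theorem).
\end{itemize}

\begin{lemma}\label{convex}
Let $K\subset\R^d$ be a convex body, $x\in K$ and $0<\eta\le\frac12$.
\begin{enumerate}[\rm(a)]
\item If $\ell$ is affine and nonnegative on $K$, and $z\in K^\eta$, then $\max_K\ell\le n\eta^{-1}\ell(z)$.
\item $|K-K|\lesssim|K|$. If $K'\supseteq K$ is convex and $|K'|\le\Lambda|K|$, then $K'\subseteq x+C\Lambda(K-K)$.
\item The set of $e\in\Sph^{d-1}$ with $x+e\in K$ has measure at most $d|K|$. The subset on which also $x+e/2\notin K^\eta$ has measure at most $2d^2\eta|K|$.
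\end{enumerate}
\end{lemma}

\begin{proof}
(a) Writing $z=\eta b+(1-\eta)z'$ with $z'\in K$ gives $\ell(b)\le\ell(z)/\eta$. For $p\in K$, the inequality $\ell(b-\frac1d(p-b))\ge0$ gives $\ell(p)\le(d+1)\ell(b)$.

(b) We may assume that $\overline B(0,1)\subseteq K\subseteq\overline B(0,d)$, which gives the first claim. If $z\in K'$, then $K'$ contains a cone of height $|z|$ over a unit $(d-1)$-disc. Hence $|z|\lesssim\Lambda$, which gives the second.

(c) The segments $[x,x+e]$, for $e$ in a set of measure $\mu$, fill a set of volume $\mu/d$. This gives the first claim. For the second, consider one minus the gauge function of $K$ centred at $b$. It is concave, nonnegative on $K$, and at least $\eta$ exactly on $K^\eta$. If it is less than $\eta$ at the midpoint of a segment in $K$, then it is less than $2\eta$ on the whole segment. The subset of $K$ on which it is less than $2\eta$ has volume at most $2d\eta|K|$.
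\end{proof}

The \emph{sections} of $\phi$ at $x\in\Omega$ are the convex bodies
\[
K(x,\delta)=\{q\in\Omega:\psi_x(q)\le\delta\},\qquad\delta>0.
\]
Their volume increases continuously and strictly with $\delta$, from $0$ until it reaches $|\Omega|$. Let $K_t(x)$ be the section at $x$ of volume $t$, with $K_t(x)=\Omega$ when $t\ge|\Omega|$. By convexity,
\begin{equation}\label{doubling}
|K(x,\Lambda\delta)|\le\Lambda^d|K(x,\delta)|\qquad\text{for }\Lambda\ge1.
\end{equation}
For a chord $(x,y)$, each of $K(x,\Delta)$ and $K(y,\Delta)$ contains both $x$ and $y$. Define
\[
V(x,y)=\max\{|K(x,\Delta)|,|K(y,\Delta)|\},\qquad G(x,y)=K(x,\Delta)^{1/2}\cup K(y,\Delta)^{1/2}.
\]
Both are symmetric in $x$ and $y$. The points of $G(x,y)$ supply the tangent planes with which we compare the chord.

\begin{lemma}[Nearby tangent planes]\label{core}
We have $|G(x,y)|\ge2^{-d}V(x,y)$, and
\[
\max\{\psi_q(x),\psi_q(y)\}\le2n\Delta\qquad\text{for all }q\in G(x,y).
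\]
\end{lemma}

\begin{proof}
The first claim is clear. By symmetry we may suppose that $q\in K^{1/2}$, where $K=K(x,\Delta)$. Let $\ell$ be the affine function tangent to $\psi_x$ at $q$, so that $\psi_q=\psi_x-\ell$. On $K$ we have $0\le\psi_q\le\Delta-\ell$, and $\Delta-\ell(q)\le\Delta$. Now apply Lemma \ref{convex}(a) to $\Delta-\ell$.
\end{proof}

In general the sections at the two ends of a chord are not comparable. The next lemma shows that they are, up to a power of $\eta$, unless the direction of the chord lies in a small set. Put $\kappa=d(4d+1)$.

\begin{lemma}[Engulfing in most directions]\label{envelope}
Let $0<t<|\Omega|$ and $0<\eta\le\eta_0$, where $\eta_0$ is a small dimensional constant. For each $x\in\Omega$ there are sets $Z(x)\subseteq\Sph^{d-1}$ and $E(x)\subseteq\R^d$ with
\[
|Z(x)|\lesssim\eta t,\qquad|E(x)|\lesssim\eta^{-\kappa}t,
\]
such that every chord with $V(x,y)\le t$ and $e\notin Z(x)$ satisfies
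\[
K(x,\Delta)\cup K(y,\Delta)\subseteq E(x)\cap E(y).
\]
\end{lemma}

\begin{proof}
Define $\delta_0$ by $K(x,\delta_0)=K_t(x)$, and put $\delta_1=\eta^3\delta_0$ and $L_i=K(x,\delta_i)$ for $i=0,1$. Let $Z(x)$ consist of those $e$ for which $x+e\in K_{\eta t}(x)$, together with those for which
\[
x+e\in L_i\quad\text{and}\quad x+e/2\notin L_i^\eta\qquad\text{for some }i\in\{0,1\}.
\]
For a large constant $C$, let
\[
E(x)=K_{C\eta^{-4d}t}(x)\cup\big(x+C\eta^{-4d-1}(K_t(x)-K_t(x))\big).
\]
These sets depend on $x$ in a Borel manner, and Lemma \ref{convex}(b) and (c) give the bounds on their measures.

Consider a chord with $V(x,y)\le t$ and $e\notin Z(x)$. Then $\Delta\le\delta_0$. Since $x+e\in[x,y]\subseteq K(x,\Delta)$ and $e\notin Z(x)$, we also have
\begin{equation}\label{big}
|K(x,\Delta)|>\eta t.
\end{equation}
Take $i=0$ if $\Delta>\delta_1$, and $i=1$ otherwise. In either case $\Delta\le\delta_i$, so that $x+e\in L_i$ and hence $x+e/2\in L_i^\eta$.

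Let $\ell=\psi_x-\psi_y$. This is an affine function with $\ell\le\psi_x$, $\ell(y)\ge0$ and $\ell(x)\ge-\Delta$. Thus $\delta_i-\ell$ is nonnegative on $L_i$ and at most $2\delta_i$ at $x+e/2$. By Lemma \ref{convex}(a),
\begin{equation}\label{tilt}
0\le\psi_y\le\delta_i-\ell\le2n\delta_i/\eta\qquad\text{on }L_i.
\end{equation}
So the section $K'=K(y,2n\delta_i/\eta)$ contains $L_i$, and it contains both $K(x,\Delta)$ and $K(y,\Delta)$. We claim that
\begin{equation}\label{small}
|K'|\lesssim\eta^{-4d}t.
\end{equation}

If $i=0$, then $2n\delta_0/\eta\le2n\eta^{-4}\Delta$, and \eqref{small} follows from \eqref{doubling} and $|K(y,\Delta)|\le t$.

If $i=1$, then $|L_1|>\eta|L_0|$ by \eqref{big}, and so $L_0\subseteq x+O(\eta^{-1})(L_1-L_1)$ by Lemma \ref{convex}(b). By \eqref{tilt} we have $|\ell|\lesssim\delta_1/\eta$ on $L_1$. It follows that $|\ell|\lesssim\delta_1/\eta^2=\eta\delta_0$ on $L_0$. If $\eta_0$ is small enough, then at every point of $\Omega$ where $\psi_x=\delta_0$ we have
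\[
\psi_y=\delta_0-\ell\ge\delta_0/2>2n\delta_1/\eta.
\]
The convex set $K'$ contains $x$ and contains no such point. Therefore $K'\subseteq L_0$, and \eqref{small} holds again.

Since $K'$ is a section at $y$, \eqref{small} gives $K'\subseteq E(y)$. By \eqref{big}, \eqref{small} and Lemma \ref{convex}(b),
\[
K'\subseteq x+O(\eta^{-4d-1})\big(K(x,\Delta)-K(x,\Delta)\big)\subseteq E(x).\qedhere
\]
\end{proof}

\section{Flat chords: the proof of Proposition \ref{flat}}\label{sec:flat}

We first fix one tangent plane and estimate all chords that lie close to it, working line by line. The estimate is asymmetric. It localises the higher end of the chord in position, and the lower end in both position and direction.

\begin{lemma}[Chords near one tangent plane]\label{line}
Let $q\in\Omega$, and let $Y\subseteq\Omega$ and $\Xi\subseteq\Omega\times\Sph^{d-1}$ be Borel sets. Let $\cE$ be a set of chords satisfying $y\in Y$, $(x,e)\in\Xi$ and
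\begin{equation}\label{adm}
\psi_q(x)\le\psi_q(y)\le2n\Delta\le2n\delta_*.
\end{equation}
Then
\[
\cB_\cE(g)\lesssim\fm(\delta_*)\|g\|_{L^2(Y)}\Big(\iint_\Xi g(x)^2\dd x\dd e\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Parametrise chords by $x=z+pe$ and $y=x+re$, with $e\in\Sph^{d-1}$, $z\in e^\perp$, $p\in\R$ and $1\le r\le8$. Then $\mathrm dx\,\mathrm dy\sim\mathrm dp\,\mathrm dr\,\mathrm dz\,\mathrm de$. Fix $e$ and $z$, and let $\mathcal L=z+\R e$ and $F(p)=\psi_q(z+pe)$. For $j\in\mathbb Z$, let $\mathcal C_j$ be the set of $(p,r)$ whose chord satisfies \eqref{adm} and $2^j\le\psi_q(y)<2^{j+1}$. Set
\[
\theta_j=\sup_{\mathcal C_j}2^j/\Delta\le2n,
\]
with $\theta_j=0$ if $\mathcal C_j$ is empty.

\subsubsection*{Step 1: Summing over heights}
We claim that $\sum_j\theta_j\lesssim1$. For each nonempty $\mathcal C_j$ choose a chord with $2^j/\Delta\ge\theta_j/2$, and let $p_j$ be the parameter of its end $y$. By \eqref{adm},
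\[
0\le rF'(p_j)=\psi_q(y)-\psi_q(x)+\psi_y(x)\le(2n+1)\Delta.
\]
In particular $F$ is nondecreasing to the right of each $p_j$. So if $i\le j-2$ and $\mathcal C_i$ is nonempty, then $p_i<p_j$, and
\[
2^{j-1}\le F(p_j)-F(p_i)\le F'(p_j)(p_j-p_i)\le(2n+1)\Delta\,(p_j-p_i).
\]
Hence $\theta_j\lesssim p_j-p_i$. Within each parity class of $j$ the sum telescopes, apart from a possible first term, which is at most $2n$. Since $\Omega$ is bounded, the claim follows.

\subsubsection*{Step 2: Changing variables}
For fixed $r$, the quantity $\zeta=F(p+r)-F(p)=\tau-\nabla\phi(q)\cdot h$ increases with $p$ at the rate $\Delta/r$. On $\mathcal C_j$ we have $0\le\zeta<2^{j+1}$ and $1\le\theta_j2^{-j}\Delta$. Therefore
\[
\iint_{\mathcal C_j}a(h,\tau)^2\dd p\dd r\le8\theta_jA_j(e)^2,
\]
where
\[
A_j(e)^2=2^{-j}\int_1^8\int_0^{2^{j+1}}a(re,\,r\nabla\phi(q)\cdot e+\zeta)^2\dd\zeta\dd r.
\]
The quantity $A_j(e)$ does not depend on $z$. Only those $j$ with $2^j\le2n\delta_*$ occur, and for these $\int A_j(e)^2\dd e\lesssim\fm(\delta_*)^2$.

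\subsubsection*{Step 3: Integrating over lines}
Let $Y_j=Y\cap\{2^j\le\psi_q<2^{j+1}\}$ and $\Xi_e=\{x:(x,e)\in\Xi\}$. By Steps 1 and 2 and the Cauchy--Schwarz inequality, the contribution of $\mathcal L$ is at most a constant times
\[
\|g\|_{L^2(\mathcal L\cap\Xi_e)}\sum_j\theta_j^{1/2}A_j(e)\|g\|_{L^2(\mathcal L\cap Y_j)}
\lesssim\|g\|_{L^2(\mathcal L\cap\Xi_e)}\Big(\sum_jA_j(e)^2\|g\|_{L^2(\mathcal L\cap Y_j)}^2\Big)^{1/2}.
\]
Integrating in $z$ and $e$, and using the Cauchy--Schwarz inequality again, we obtain
\[
\cB_\cE(g)\lesssim\Big(\iint_\Xi g(x)^2\dd x\dd e\Big)^{1/2}\Big(\sum_j\|g\|_{L^2(Y_j)}^2\int A_j(e)^2\dd e\Big)^{1/2}.
\]
The sets $Y_j$ are disjoint, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flat}]
Normalise $\|g\|_2=1$. For $t=2^{-i}|\Omega|$ with $i\ge0$, let $\cE_t$ be the set of chords with $\Delta\le\delta_*$ and $t/2<V(x,y)\le t$. It suffices to show that
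\begin{equation}\label{level}
\cB_{\cE_t}(g)\lesssim t^{\frac1{4\kappa+2}}\fm(\delta_*).
\end{equation}
For $q\in\Omega$ let
\[
\cE_{t,q}=\{(x,y)\in\cE_t:q\in G(x,y),\ \psi_q(x)\le\psi_q(y)\}.
\]
By Lemma \ref{core} these chords satisfy \eqref{adm}. Since $a$ is even, the integrand of $\cB$ is symmetric in $x$ and $y$. The bound $|G(x,y)|\gtrsim t$ therefore gives
\begin{equation}\label{average}
\cB_{\cE_t}(g)\lesssim t^{-1}\int_\Omega\cB_{\cE_{t,q}}(g)\dd q.
\end{equation}
For $t\gtrsim1$, \eqref{level} follows from Lemma \ref{line} with $Y=\Omega$ and $\Xi=\Omega\times\Sph^{d-1}$.

For small $t$, apply Lemma \ref{envelope} with $\eta=t^{1/(2\kappa+1)}$. A chord in $\cE_{t,q}$ has $q\in K_t(x)\cup K_t(y)$ and $x+e\in K_t(x)$. If $e\notin Z(x)$, it also has $q\in E(x)\cap E(y)$. So each such chord has $y\in Y$ and $(x,e)\in\Xi$ for one of the three rows of the table below.
\[
\renewcommand{\arraystretch}{1.3}
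\begin{array}{l|l|c|c}
Y&\Xi&\int_\Omega\|g\|_{L^2(Y)}^2\dd q&\int_\Omega\iint_\Xi g^2\dd x\dd e\dd q\\ \hline
\Omega&\{e\in Z(x),\ q\in K_t(x)\}&O(1)&O(\eta t^2)\\
\{q\in K_t(y)\}&\{e\in Z(x)\}&O(t)&O(\eta t)\\
\{q\in E(y)\}&\{x+e\in K_t(x),\ q\in E(x)\}&O(\eta^{-\kappa}t)&O(\eta^{-\kappa}t^2)
\end{array}
\]
The last two columns follow from Fubini's theorem, Lemma \ref{envelope} and Lemma \ref{convex}(c). We insert Lemma \ref{line} into \eqref{average} and apply the Cauchy--Schwarz inequality in $q$. This yields
\[
\cB_{\cE_t}(g)\lesssim(\eta^{1/2}+\eta^{-\kappa}t^{1/2})\,\fm(\delta_*),
\]
which is \eqref{level}.
\end{proof}

\section{Curved chords: the proof of Proposition \ref{curved}}\label{sec:curved}

Here we may use only slopes in $\cW$. We therefore replace the balls in \eqref{slab} by segments joining two gradients of $\phi$. Put $L=\log(1/\gamma)$ and $f=g^2$. For $p\in\Omega$, $h\in\cA$ and $\tau\in\R$, let
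\[
R_p(h,\tau)=\frac{\gamma^{d-1}}D\mathbf 1\{[\tau-\gamma D,\tau+\gamma D]\subseteq h\cdot\cW\}+\int_\Omega\frac{\mathbf 1\{\tau\in I(q,p,h)\}}{|\tau-\nabla\phi(q)\cdot h|+\gamma D}\dd q,
\]
where $I(q,p,h)$ is the closed interval with endpoints $\nabla\phi(q)\cdot h$ and $\nabla\phi(p)\cdot h$. We claim that
\begin{equation}\label{mass}
\int_\cA\int_\R a(h,\tau)^2R_p(h,\tau)\dd\tau\dd h\lesssim L\sup_\cW m^2.
\end{equation}
Indeed, the interval $h\cdot\cW$ has length at most $8D$. By Brunn's theorem, the first term of $R_p$ is at most a constant times the density of $v\cdot h$ for $v$ uniformly distributed in $\cW$. For the second term, fix $q$ and substitute $\tau=v_\theta\cdot h$, where $v_\theta=(1-\theta)\nabla\phi(q)+\theta\nabla\phi(p)\in\cW$. Since $|(v_1-v_0)\cdot h|\le8D$, the contribution is at most a constant times $\int_0^1m(v_\theta)^2(\theta+\gamma)^{-1}\dd\theta$. This proves \eqref{mass}.

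Let $(x,y)\in\cE$, and let $\mathcal L$ be the line through $x$ and $y$. Write $F$ for the integral of $f$ over $\mathcal L$. Write $F^+$ and $F^-$ for its integrals over the rays $y+[0,\infty)e$ and $x-[0,\infty)e$. We may discard the lines on which $F$ is $0$ or $\infty$. Define
\[
\mathcal R(x,y)=\int_{\mathcal L\cap\Omega}f(p)R_p(h,\tau)\dd p.
\]
If $q\in G(x,y)$, then Lemma \ref{core} gives
\[
|\tau-\nabla\phi(q)\cdot h|=|\psi_q(y)-\psi_q(x)|\le2n\Delta.
\]
By convexity, $\nabla\phi(p)\cdot h\ge\tau$ on the first ray and $\nabla\phi(p)\cdot h\le\tau$ on the second. So for each such $q$, the condition $\tau\in I(q,p,h)$ holds for all $p$ on at least one of the two rays. Using \eqref{margin} and $V(x,y)\lesssim1$, we find that
\begin{equation}\label{lower}
\Delta\,\mathcal R(x,y)\gtrsim V(x,y)\big(\min\{F^+,F^-\}+\gamma^dF\big).
\end{equation}

By the Cauchy--Schwarz inequality, $\cB_\cE(g)^2\le T_1T_2$, where
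\[
T_1=\iint_\cE a(h,\tau)^2\Delta\,\mathcal R\dd x\dd y,\qquad T_2=\iint_\cE\frac{f(x)f(y)}{\Delta\,\mathcal R}\dd x\dd y.
\]
In $T_1$, fix $h$ and the line $\mathcal L$. Then $\mathcal R$ depends only on $\tau$, which increases along $\mathcal L$ at the rate $\Delta/|h|$. Changing variables to $\tau$ and then integrating over the lines parallel to $h$, we obtain from \eqref{mass} that
\[
T_1\le8\int_\Omega f(p)\int_\cA\int_\R a(h,\tau)^2R_p(h,\tau)\dd\tau\dd h\dd p\lesssim L\|f\|_1\sup_\cW m^2.
\]

The set $\cE$ is symmetric, and exchanging $x$ with $y$ exchanges $F^+$ with $F^-$. So \eqref{lower} gives
\[
T_2\lesssim\iint_\cE\frac{f(x)f(y)}{V(x,y)(F^++\gamma^dF)}\dd x\dd y.
\]
Fix $x$ and write $y=x+re$. Let $V_x(e)$ be the volume of the smallest section at $x$ containing $x+e$, so that $V(x,y)\ge V_x(e)$. Since $\psi_x(q)\le D|q-x|$ on $\Omega$ and $\Delta\ge\gamma D$, we also have $V(x,y)\gtrsim\gamma^d$. By Lemma \ref{convex}(c), $|\{e:V_x(e)\le t\}|\le dt$ for every $t$. A dyadic decomposition therefore gives
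\[
\int_{\{e:\,x+e\in\Omega\}}\frac{\mathrm de}{V_x(e)+\gamma^d}\lesssim L.
\]
For fixed $e$ we have $\partial_rF^+=-f(x+re)$, and so
\[
\int_1^8\frac{f(x+re)}{F^++\gamma^dF}\dd r\le\log(1+\gamma^{-d})\lesssim L.
\]
Hence $T_2\lesssim L^2\|f\|_1$, and the proposition follows. \qed

\section{A counterexample: the proof of Theorem \ref{counter}}\label{sec:counter}

We construct a convex function that vanishes on a sector at the origin and takes lacunary values on many small cells at unit distance from it. Its level lines through the cells all pass very close to the origin. A frequency plane with an admissible slope then detects essentially one cell and one dyadic part of the sector, while the quadratic form \eqref{form} detects all of them.

\subsubsection*{Step 1: A polyhedral function on $\R^2$}
Let $1/\rho$ be a large integer, and put $\eta=\rho^3/8$ and $L=\log(1/\rho)$. Let $\alpha$ range over the multiples of $\eta$ in $[0,1)$, and $\beta$ over the multiples of $\rho$ in $(1,2)$. With $\Phi(y)=y_2/y_1+\rho y_1$, define
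\begin{align*}
\ell_{\alpha,\beta}(y)&=y_2-\alpha y_1+\rho(2\beta y_1-\beta^2)=y_1(\Phi(y)-\alpha)-\rho(y_1-\beta)^2,\\
J_{\alpha,\beta}&=\{y:|y_1-\beta|\le\rho/8,\ \eta/2\le\Phi(y)-\alpha\le\eta\}.
\end{align*}
The cells $J_{\alpha,\beta}$ are disjoint subsets of $\{1\le y_1\le2,\ |y|\le3\}$. Each has diameter at most $\rho$, and their total area is $\sim1$. Enumerate the pairs $(\alpha,\beta)$ by $j=1,\dots,M$ so that $\alpha$ is nondecreasing. Here $M\le8\rho^{-4}$. The second formula for $\ell_{\alpha,\beta}$ shows that
\begin{equation}\label{cells}
\tfrac38\eta\le\ell_j\le2\eta\ \text{ on }J_j,\qquad\ell_i\le0\ \text{ on }J_j\text{ for }i>j.
\end{equation}
The first shows that $\partial_2\ell_j=1$, $|\partial_1\ell_j|\le1$ and $-4\rho\le\ell_j(0)<0$. Set
\[
\mu_j=\rho^{4(M-j+1)},\qquad\delta_j=\eta\mu_j,\qquad\phi_0=\max\{0,\mu_1\ell_1,\dots,\mu_M\ell_M\}.
\]
For $i<j$ we have $\mu_i\le8\rho\delta_j$. So \eqref{cells} gives $\frac38\delta_j\le\phi_0\le2\delta_j$ on $J_j$. Also $\phi_0=0$ on the sector
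\[
E=\{x\in\R^2:\rho\le|x|\le\tfrac18,\ x_2\le-|x_1|\}.
\]

\subsubsection*{Step 2: A regular hypersurface}
Write $x=(\bar x,x')\in\R^2\times\R^{d-2}$, and regard $\phi_0$ and the $\ell_j$ as functions on $\R^d$. Let $\cV$ be the convex hull of $0$ and the vectors $\mu_j\nabla\ell_j$, and put $\nu=\rho\delta_1$. Fix a smooth radial convex function $\Psi$ that vanishes on $B(0,4)$ and has $|\nabla\Psi|\ge2$ outside $B(0,5)$. Let $\phi$ be the sum of $\Psi$, $\nu|x|^2$ and a mollification of $\phi_0$ at scale $\nu$. Then $\nabla\phi$ is a diffeomorphism of $\R^d$. On $B(0,4)$ we have $|\phi-\phi_0|\lesssim\nu$ and $\nabla\phi\in\cV+\overline B(0,8\nu)$.

Choose a smoothly bounded convex body $\cW$ between $\cV+\overline B(0,8\nu)$ and $\cV+\overline B(0,9\nu)$. Let $S$ be the graph of $\phi$ over $(\nabla\phi)^{-1}(\cW)$, a set lying between $B(0,4)$ and $B(0,5)$. Then $S$ is regular, $N(S)=\omega(\cW)$ and $\diam S\sim1$. On $B(0,5)$ the Hessian of $\phi$ has eigenvalues between $2\nu$ and $C/\nu$. Hence $Q(S)\lesssim\nu^{-2}$, and so $\log Q(S)\lesssim\rho^{-5}$. Given $Q$, we may thus choose $\rho$ so that $Q(S)\le Q$ and $L\sim\log\log Q$.

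\subsubsection*{Step 3: The weight and the lower bound}
Choose points $y_j\in J_j$, and smooth cutoffs with values in $[0,1]$ as follows:
\begin{itemize}
\item $b_1$ on $\R^2$ equals $1$ for $|z|\le\frac14$ and vanishes for $|z|\ge\frac12$;
\item $b_2$ on $\R^{d-2}$ equals $1$ for $|h'|\le2$ and vanishes for $|h'|\ge3$;
\item $b_3$ on $\R$ equals $1$ on $[\frac14,3]$ and vanishes outside $[\frac18,4]$.
\end{itemize}
Define $w$ by $\widehat w(\xi)=a(\xi)+a(-\xi)$, where now
\[
a(h,\tau)=\sum_{j=1}^M\frac{b_1(\bar h-y_j)}{(|\bar h-y_j|^2+\rho^2)^{1/2}}\,b_2(h')\,b_3(\tau/\delta_j).
\]
Then $w$ is a real Schwartz function, and $\widehat w$ is nonnegative and supported where $|\xi|\sim1$. The summands have disjoint supports. Let $g$ be given in graph coordinates by
\[
g(x)=\Big(L^{-1/2}|\bar x|^{-1}\mathbf 1_E(\bar x)+\sum_j\mathbf 1_{J_j}(\bar x)\Big)\mathbf 1_{\{|x'|\le1\}},
\]
so that $\|g\|_2\sim1$. Suppose that $\bar x\in E$, $\bar y\in J_j$ and $|x'|,|y'|\le1$. Then $\phi(y)-\phi(x)\in[\frac14\delta_j,3\delta_j]$ and $|\bar y-\bar x-y_j|\le2|\bar x|\le\frac14$. Thus the kernel in \eqref{form} is $\gtrsim|\bar x|^{-1}$ at such pairs. The integrand in \eqref{form} is nonnegative, and so
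\begin{equation}\label{large}
\int_{\R^n}|\ext|^2w\gtrsim L^{-1/2}\int_E|\bar x|^{-2}\dd\bar x\sim L^{1/2}.
\end{equation}

\subsubsection*{Step 4: The X-ray transform}
Let $v\in\cW$. Then $v=\sum_i\theta_i\mu_i\nabla\ell_i+O(\nu)$, where $\theta_i\ge0$ and $\sum_i\theta_i\le1$. With $\gamma=\sum_i\theta_i\mu_i$ we have
\[
v_2=\gamma+O(\nu),\qquad|\bar v|\le2\gamma+O(\nu),\qquad|v'|=O(\nu).
\]
For $i\ge j$, \eqref{cells} gives $\nabla\ell_i\cdot y_j=\ell_i(y_j)-\ell_i(0)\le5\rho$. The indices $i<j$ contribute $O(\rho\delta_j)$ to $\bar v\cdot y_j$. Therefore
\begin{equation}\label{pass}
\bar v\cdot y_j\le5\rho\gamma+O(\rho\delta_j).
\end{equation}

Suppose that the $j$th summand of $a$ is nonzero at $(h,v\cdot h)$, and put $z=\bar h-y_j$. Then $\delta_j/8\le v\cdot h\le4\delta_j$ and $|h|\lesssim1$. It follows that $W_j:=\delta_j/\gamma\lesssim1$ and $|\bar v|\sim\gamma$. For fixed $h'$, the point $z$ is confined to a strip of width $O(W_j)$. By \eqref{pass} we also have $\bar v\cdot z\ge\delta_j/10-5\rho\gamma$, so that $|z|+\rho\gtrsim W_j$. Integrating $(|z|+\rho+W_j)^{-2}$ over the strip gives
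\[
\int_{\R^d}a(h,v\cdot h)^2\dd h\lesssim\sum_{j:\,W_j\lesssim1}\frac{W_j}{W_j+\rho}\lesssim1,
\]
since $W_{j+1}=\rho^{-4}W_j$. As $\widehat w$ is supported where $|\xi|\sim1$, we conclude that $\|Xw(N(u),\cdot)\|_{\dot H^s}\lesssim_s1$ for all $u\in S$. Together with \eqref{large} this proves Theorem \ref{counter}. \qed

\section{Questions}\label{sec:questions}

Our results leave two gaps, both concerning the case $n\ge3$ and $\varepsilon=0$.

\begin{question}[The rate of growth]
Among regular hypersurfaces of unit diameter with $Q(S)\le Q$, the best constant in \eqref{old} for signed weights lies between multiples of $(\log\log Q)^{1/2}$ and $(\log Q)^{3/2}$. What is its order?
\end{question}

\begin{question}[Nonnegative weights]
The weight in Section \ref{sec:counter} changes sign. By Theorem \ref{mt}(iv), this cannot be avoided when $s\le0$. Does Theorem \ref{mt}(iv) extend to $0<s<\frac{n-1}2$? For closed $C^1$ convex hypersurfaces every direction is a normal, and the corresponding statement is Corollary \ref{closed}.
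\end{question}

\begin{thebibliography}{99}
\bibitem{BL} I. B\'ar\'any and D. G. Larman, \emph{Convex bodies, economic cap coverings, random polytopes}, Mathematika \textbf{35} (1988), 274--291.
\bibitem{BBGNO} J. Bennett, N. Bez, S. Guti\'errez, S. Nakamura and I. Oliveira, \emph{Mizohata--Takeuchi inequalities for orthonormal systems}, arXiv:2506.03783.
\bibitem{BGNO} J. Bennett, S. Guti\'errez, S. Nakamura and I. Oliveira, \emph{A phase-space approach to weighted Fourier extension inequalities}, arXiv:2406.14886.
\bibitem{BHI} L. Brandolini, S. Hofmann and A. Iosevich, \emph{Sharp rate of average decay of the Fourier transform of a bounded set}, Geom. Funct. Anal. \textbf{13} (2003), 671--680.
\bibitem{CG} L. A. Caffarelli and C. E. Guti\'errez, \emph{Real analysis related to the Monge--Amp\`ere equation}, Trans. Amer. Math. Soc. \textbf{348} (1996), 1075--1092.
\bibitem{Cairo} H. Cairo, \emph{A counterexample to the Mizohata--Takeuchi conjecture}, arXiv:2502.06137.
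\bibitem{CFKOZZ} H. Cairo, I. Gottlieb Fenves, V. Kova\v c, I. Oliveira, D. Zakharov and R. Zhang, \emph{Power loss for the local Mizohata--Takeuchi estimate on smooth hypersurfaces}, arXiv:2611.22465.
\bibitem{CZ} H. Cairo and R. Zhang, \emph{Power loss for the Mizohata--Takeuchi conjecture on $C^k$ convex hypersurfaces}, arXiv:2512.08064.
\bibitem{CIW} A. Carbery, M. Iliopoulou and H. Wang, \emph{Some sharp inequalities of Mizohata--Takeuchi-type}, Rev. Mat. Iberoam. \textbf{40} (2024), 1387--1418.
\bibitem{DMV} S. Dendrinos, A. Mustata and M. Vitturi, \emph{A restricted $2$-plane transform related to Fourier restriction for surfaces of codimension $2$}, arXiv:2209.15530.
\bibitem{KS} C. E. Kenig and E. M. Stein, \emph{Multilinear estimates and fractional integration}, Math. Res. Lett. \textbf{6} (1999), 1--15.
\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, second edition, Cambridge University Press, 2014.
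\bibitem{T} A. Tierney, \emph{Wigner representations and weighted $L^2$ inequalities for the Fourier extension operator for curves}, arXiv:2611.38182.
\end{thebibliography}

\end{document}
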